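\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title{The small diagonal of an intersection of quadrics}
\author{Claude}
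\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth $n$-dimensional complete intersection of $r$ quadrics. We show that the small diagonal of $Y$ has a decomposition of Beauville--Voisin type if $r\le n+1-2\lfloor n/3\rfloor$, and that for every larger $r$ the very general $Y$ has no such decomposition. We deduce multiplicative Chow--K\"unneth decompositions for a class of intersections of arbitrarily many quadrics, which contains Laterveer's even-dimensional intersections of three quadrics. We also show that every smooth odd-dimensional intersection of four quadrics has a K3-like Chow ring.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $Y$, we write $A^\ast(Y)$ for the Chow ring with rational coefficients. The product in this ring is induced by the small diagonal $\Delta^{sm}_Y\subset Y^3$. For K3 surfaces, this cycle can be written in terms of simpler ones:

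\begin{theorem}[Beauville--Voisin \cite{BV}]
A projective K3 surface $S$ carries a zero-cycle $o$ of degree $1$ such that
\[ \Delta^{sm}_S=\Delta_{12}\,o_3+\Delta_{23}\,o_1+\Delta_{31}\,o_2-o_1o_2-o_2o_3-o_3o_1\quad\hbox{in } A^4(S^3).\]
\end{theorem}

In the language of Shen--Vial \cite{SV}, this says that $S$ has a \emph{multiplicative Chow--K\"unneth} (MCK) decomposition. Laterveer has constructed MCK decompositions for smooth intersections of two quadrics \cite{L2}, and for smooth even-dimensional intersections of three quadrics \cite{L3}. For the latter he deduces that products of cycles of positive codimension are multiples of powers of the hyperplane class $h$. His proof passes through a double plane, and he asks what happens in odd dimension and for more quadrics.

Let $Y$ be a smooth $n$-dimensional complete intersection of $r$ quadrics. We say that \emph{the small diagonal of $Y$ decomposes} if there is a polynomial $P$ such that
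\begin{equation}\label{dec}
\Delta_Y^{sm}=\frac1{2^r}\sum_{a=0}^n\bigl(\Delta_{12}h_1^ah_3^{n-a}+\Delta_{23}h_2^ah_1^{n-a}+\Delta_{31}h_3^ah_2^{n-a}\bigr)+P(h_1,h_2,h_3)\quad\hbox{in } A^{2n}(Y^3).
\end{equation}
The theorem of \cite{L3} amounts to \eqref{dec} together with one relation on $Y^2$ (Lemma \ref{crit}). Our main result determines, for all $n$ and $r$, whether \eqref{dec} holds. Put
\[ \rho(n):=n+1-2\lfloor n/3\rfloor .\]

\begin{thmi}[=Theorem \ref{main}]
Let $n,r\ge1$.
\begin{enumerate}
\item[(i)] If $r\le\rho(n)$, the small diagonal of every smooth $n$-dimensional complete intersection of $r$ quadrics decomposes.
\item[(ii)] If $r>\rho(n)$, the small diagonal of the very general one does not decompose.
\end{enumerate}
\end{thmi}

The bound is not monotonic in $n$:
\[ \begin{array}{c|cccccccccccc} n&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline \rho(n)&2&3&2&3&4&3&4&5&4&5&6&5\end{array}\]

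For Calabi--Yau complete intersections, Voisin \cite{V2} and Fu \cite{Fu} obtained decompositions with an additional term coming from lines. Building on ideas of Bazhov \cite{Ba}, the preprint \cite[Theorem 1.4(i)]{X1} asserts a relation equivalent to \eqref{dec} for all Fano and Calabi--Yau complete intersections. For quadrics, this is the range $r\le n+1$. Part (ii) contradicts that assertion in every dimension $n\ge3$, the first case being the Fano threefold of type $(2,2,2)$. We use no result of \cite{X1}.

Part (i) has the following consequences. We call $Y$ \emph{split} if, in suitable coordinates, its equations have the form $q'_j(x')+q''_j(x'')=0$, where $x'$ and $x''$ are disjoint non-empty sets of variables.

\begin{cori}[=Corollary \ref{mck}]
Let $X$ be a smooth complete intersection of dimension $n$ of one of the following kinds:
\begin{enumerate}
\item[(a)] two quadrics;
\item[(b)] three quadrics, with $n$ even or $X$ split;
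\item[(c)] four quadrics, with $n$ even and $X$ split.
\end{enumerate}
Let $Y$ be obtained from $X$ by a (possibly empty) tower of double covers branched along smooth quadric sections. If $Y$ has codimension at most $\rho(n)$, then $Y$ has an MCK decomposition.
\end{cori}

The theorem of \cite{L3} is case (b) with $n$ even and $Y=X$. Other cases are all split intersections of three quadrics of odd dimension $\ge5$, and all split intersections of four quadrics of even dimension $\ge8$.

\begin{cori}[=Corollary \ref{ring}]
Let $Y$ be a smooth complete intersection of three quadrics, or a smooth odd-dimensional complete intersection of four quadrics. Then
\[ \ima\bigl(A^i(Y)\otimes A^j(Y)\to A^{i+j}(Y)\bigr)=\QQ\, h^{i+j}\quad\hbox{for all } i,j>0.\]
\end{cori}

The proof of (i) is a sign argument, in the spirit of the one for hyperelliptic curves \cite{GS}. A pencil of quadrics whose discriminant has a simple root is preserved by a reflection, and a reflection exchanges the two rulings of a quadric of even rank. For $r=\rho(n)$, every pencil of quadrics containing a general $Y$ has such a reflection. To prove (ii), we degenerate $Y$ to a singular intersection built from a join. There the small diagonal produces an exterior product of zero-cycles, which we detect with holomorphic forms.

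We do not determine all $Y$ in the range $r\le\rho(n)$ that satisfy the remaining relation on $Y^2$. We also leave a question: is the second corollary optimal in every dimension $n\ge 2$? It is for surfaces (Lemma \ref{small}).

\begin{conventions}
Schemes are of finite type over $\C$, Chow groups have rational coefficients, and $\PP(V)$ is the space of lines in $V$. A variety \emph{of type $(n,r)$} is a smooth complete intersection $Y\subset\PP(V)$ of $r$ quadrics, of dimension $n\ge1$. We write $N:=\dim V=n+r+1$, and $\Lambda\subset\Sym^2V^\ast$ for the span of the equations. Indices $i\in\{1,2,3\}$ are read modulo $3$.
\end{conventions}

\section{Preliminaries}

\subsection{MCK decomposition}

A Chow--K\"unneth decomposition $\mathfrak h(Y)=\bigoplus \mathfrak h^k(Y)$ of the motive of $Y$ is \emph{multiplicative} if the product sends $\mathfrak h^k(Y)\otimes \mathfrak h^l(Y)$ into $\mathfrak h^{k+l}(Y)$ \cite[Section 8]{SV}. For $Y$ of type $(n,r)$, the projector
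\[ \tau:=\Delta_Y-\frac1{2^r}\sum_{a=0}^nh^a\times h^{n-a}\]
gives a splitting $\mathfrak h(Y)=\fa\oplus\fm$, where $\fm=(Y,\tau)$ and $\fa=\bigoplus_{a=0}^n\mathbf 1(-a)$ is spanned by the powers of $h$. The \emph{standard} Chow--K\"unneth decomposition places $\mathbf 1(-a)$ in degree $2a$ and $\fm$ in degree $n$. We put
\[ \alpha_Y:=(\tau\times\tau)_\ast(\Delta_Y\cdot h_1)\in A^{n+1}(Y^2),\qquad \beta_Y:=(\tau\times\tau\times\tau)_\ast\Delta^{sm}_Y\in A^{2n}(Y^3).\]

\begin{definition}
Let $Y\subset\PP(V)$ be a complete intersection, possibly singular. A class in $A_\ast(Y^m)$ is \emph{negligible} if it is a sum of classes which, up to permuting the factors, have the form $(h^a\cap[Y])\times w$ with $a\ge0$ and $w\in A_\ast(Y^{m-1})$.
\end{definition}

For smooth $Y$ we have $\tau_\ast h^a=0$, so the negligible classes form the kernel of $(\tau^{\times m})_\ast$. The next lemma is standard (cf.\ \cite[Proposition 2.8]{FLV} and \cite[Theorem 1.4(ii)]{X1}).

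\begin{lemma}\label{crit}
The small diagonal of $Y$ decomposes if and only if $\beta_Y=0$. The standard Chow--K\"unneth decomposition is multiplicative if and only if $\alpha_Y=0$ and $\beta_Y=0$.
\end{lemma}

\begin{proof}
Expanding $\beta_Y=0$ gives \eqref{dec}, with $P$ depending only on $(n,r)$. Conversely, the right-hand side of \eqref{dec} is negligible.

The summand $\fa$ is a graded subalgebra, and multiplication by $h$ preserves both $\fa$ and $\fm$. The components $\mathbf 1(-a)\otimes\fm\to\fm$ and $\fm\otimes\fm\to\mathbf 1(a-n)$ of the product are both given by the $a$-fold composite of $\alpha_Y$. They respect the grading when $a=0$, and must vanish when $a>0$. The remaining component $\fm\otimes\fm\to\fm$ is $\beta_Y$, and it must vanish too.
\end{proof}

\begin{lemma}\label{spec}
Assume that $\beta_Y=0$ for the very general $Y$ of type $(n,r)$.
\begin{enumerate}
\item[(i)] The small diagonal of every complete intersection $Y_0\subset\PP(V)$ of $r$ quadrics, smooth or not, is negligible.
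\item[(ii)] We have $\beta_X=0$ for every $X$ of type $(n,r')$ with $r'\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each term of \eqref{dec} is a polynomial in the $h_i$ capped with the fundamental class of a partial diagonal, so it makes sense in any flat family. Take a line in the space of equations through $Y_0$ and a very general point. The relation \eqref{dec} holds on the generic fibre over this line, and it specializes to $Y_0$ \cite[\S20.3]{F}.

(ii) The double cover $Y\to X$ branched along a smooth quadric section has type $(n,r'+1)$. Push-forward preserves negligible classes and sends $\Delta_Y^{sm}$ to $2\Delta_X^{sm}$. Now use (i) and descending induction on $r'$.
\end{proof}

\subsection{Localized Chern classes}

For a section $s$ of a vector bundle $K$, let $e(K,s)$ denote the localized top Chern class, a bivariant class supported on the zero scheme $Z(s)$ \cite[Chapters 6, 14, 17]{F}. It depends only on a neighbourhood of $Z(s)$. If $0\to K'\to K\to K''\to0$ is exact and $s''$ is the image of $s$, then
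\begin{equation}\label{euler} e(K,s)=e(K',s|_{Z(s'')})\circ e(K'',s'').\end{equation}
For $s''=0$, this is the excess formula $e(K,s)=c_{top}(K'')\,e(K',s)$.

\subsection{Pencils of quadrics}

Call a pencil $P\subset\Sym^2V^\ast$ \emph{good} if its discriminant is not identically zero and has a simple root. This is an open condition.

\begin{lemma}\label{good}
If $N>4r-8$ and $\Lambda$ is general, every pencil $P\subset\Lambda$ is good.
\end{lemma}

\begin{proof}
The pencils in $\Lambda$ form a variety of dimension $2r-4$. So it suffices to show that the pencils which are not good have codimension at least $N/2$ among all pencils.

First consider pencils $\langle q,q'\rangle$ with $q$ non-degenerate, and take $q$ to be the identity matrix. The characteristic polynomial of $q'$ defines a weighted homogeneous map from symmetric matrices to $\C^N$. It is finite on diagonal matrices. Hence its zero fibre, and therefore every fibre, has codimension $N$. The monic polynomials without a simple root have dimension at most $N/2$, which gives the bound.

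Next suppose the discriminant vanishes identically. By Kronecker's normal form \cite[Chapter XII]{Ga}, there are subspaces $U\subset U'\subset V$ of dimensions $a,b$, with $a+b=N+1$, which are orthogonal to each other for all members of the pencil. This imposes $2ab-a(a-1)$ conditions, and the flag depends on $a(b-a)+b(a-1)$ parameters. The difference is $N+1$.
\end{proof}

\section{Cycles on quadric bundles}

\subsection{Negligible classes}

\begin{notation}
Let $B$ be a quasi-projective scheme with morphisms $q_1,\dots,q_m\colon B\to\PP(\Sym^2V^\ast)$, and put
\[ \cQ_B:=\{(b,x_1,\dots,x_m)\in B\times\PP(V)^m\mid q_i(b)(x_i)=0\ \hbox{for all } i\}.\]
Let $p_i$ be the flat morphism that forgets $x_i$. A class on $\cQ_B$ is \emph{negligible} if it is a sum of classes $h_i^a\cap p_i^\ast w$. We write $\bar A(B)$ for the quotient of $A_\ast(\cQ_B)$ by the negligible classes. If $G:=GL(V)$ acts on $B$ and the $q_i$ are equivariant, we define $\bar A^G(B)$ in the same way, using equivariant Chow groups \cite{EG}.
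\end{notation}

Proper push-forwards, flat pull-backs and Gysin maps in the variable $B$ preserve negligible classes. A finite surjection $B'\to B$ induces a surjection $\bar A(B')\to\bar A(B)$. For $B'\subset B$ closed, there is an exact sequence
\begin{equation}\label{loc} \bar A(B')\to\bar A(B)\to\bar A(B\setminus B')\to0.\end{equation}
The same statements hold for $\bar A^G$.

\begin{lemma}\label{odd}
If some $q_i$ has odd rank at every point of $B$, then $\bar A(B)=0$. In the equivariant case, also $\bar A^G(B)=0$.
\end{lemma}

\begin{proof}
Over an algebraically closed field, a quadric $Q$ of odd rank is a double hyperplane or a cone over a smooth odd-dimensional quadric. So $A_\ast(Q)$ is spanned by the $h^a\cap[Q]$. With rational coefficients, this remains true over any field of characteristic zero. It thus applies to all fibres of $p_i$, and the lemma follows by noetherian induction on the target of $p_i$. For $\bar A^G$, apply this to the mixed quotients that define the equivariant groups.
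\end{proof}

We pass from quadric bundles to $Y$ by the correspondence used in \cite{OG}. Assume that $B$ is projective and that the $q_i$ take values in $\PP(\Lambda)$. Evaluation at $x_i$ is a section $s_i$ of $(\Lambda/q_i)^\ast\otimes\OO_i(2)$ on $\cQ_B$. The common zero scheme of the $s_i$ is $B\times Y^m$. Applying their localized top Chern classes and pushing forward, we get a map
\[ \Phi\colon A_\ast(\cQ_B)\to A_\ast(Y^m),\]
compatible with push-forward in $B$. On each fibre of $p_i$, the section $s_i$ is regular with zero scheme $Y$. So its localized top Chern class sends $p_i^\ast w$ to $[Y]\times w$. It follows that \emph{$\Phi$ sends negligible classes to negligible classes}.

\subsection{The cycle $\beta_Y$}

Take $m=3$. Let $\cF$ be the smooth variety of tuples $(P,q_1,q_2,q_3)$, where $P$ is a good pencil and $q_i\in\PP(P)$.

\begin{proposition}\label{sign}
If $N$ is even, then $\bar A^G(\cF)=0$.
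\end{proposition}

\begin{proof}
Stratify $\cF$ by the number of simple roots of the discriminant. Over each stratum, the choice of a simple root $q_0\in\PP(P)$ defines an equivariant finite \'etale cover. By \eqref{loc}, it suffices to treat these covers. The form $q_0$ has the odd rank $N-1$, so Lemma \ref{odd} disposes of the loci $q_i=q_0$. We are left with a $G$-scheme $B$ on which $q_1,q_2,q_3\ne q_0$.

Let $R$ be the kernel of $q_0$. Since the root is simple, all other members of $P$ are non-zero on the line $R$, and they have the same orthogonal complement $R^\perp$. The reflection which is $-1$ on $R$ and $+1$ on $R^\perp$ therefore preserves every member of $P$. This defines a morphism $g\colon B\to G$, equivariant for conjugation, such that $g(b)$ fixes $b$. Let $\iota_i$ be the equivariant involution of $\cQ_B$ that applies $g(b)$ to $x_i$. It preserves negligible classes.

Projection from $R$ presents the $i$-th quadric as a flat double cover of $\PP(V/R)$, with covering involution $\iota_i$. By the projective bundle formula, $w+\iota_{i\ast}w$ is negligible for every class $w$. Hence each $\iota_i$ acts as $-1$ on $\bar A^G(B)$, and so does $\iota:=\iota_1\iota_2\iota_3$.

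On the other hand, $\iota$ acts trivially on $A_\ast^G(\cQ_B)$. Indeed, in a given range of degrees this group is the Chow group of $(\cQ_B\times U)/G$, where $U$ is a suitable open subset of a representation. There, $\iota$ acts by $[x,u]\mapsto[gx,u]=[x,g^{-1}u]$. Both projections
\[ (\cQ_B\times U\times U)/G\to(\cQ_B\times U)/G\]
induce isomorphisms on Chow groups in this range. The automorphism $[x,u,u']\mapsto[x,g^{-1}u,u']$ covers $\iota$ under the first projection and the identity under the second. So $\iota$ acts trivially, and $\bar A^G(B)=0$.
\end{proof}

\begin{proposition}\label{van}
If $r\ge2$, $N$ is even and $N>4r-8$, then $\beta_Y=0$ for every $Y$ of type $(n,r)$.
\end{proposition}

\begin{proof}
Let $\cZ\subset\cQ_\cF$ be the subscheme where $x_1=x_2=x_3$ is a base point of $P$. It is $G$-invariant. It is flat over $\cF$, since the base locus of a good pencil is a complete intersection. By Proposition \ref{sign}, its equivariant class is negligible, and hence so is its ordinary class.

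By Lemma \ref{spec}, we may assume that $\Lambda$ is general. Let $F$ be the variety of all $(P,q_1,q_2,q_3)$ with $P\subset\Lambda$. It is smooth and projective of dimension $2r-1$, and Lemma \ref{good} shows that $F\subset\cF$. By Gysin restriction, $[\cZ_F]$ is negligible. So $\Phi[\cZ_F]$ is negligible.

On $\cZ_F$, the section $(s_1,s_2,s_3)$ lies in the diagonal subbundle
\[ (\Lambda/P)^\ast(2)\subset\bigoplus_i(\Lambda/q_i)^\ast(2).\]
As a section of this subbundle it is regular, with zero scheme $F\times Y$. The quotient bundle has rank $2r-1$. It is filtered by two copies of $(\Lambda/P)^\ast(2)$ and the three line bundles $(P/q_i)^\ast(2)$. The excess formula gives
\[ \Phi[\cZ_F]=\Bigl(\int_Fc_{r-2}\bigl((\Lambda/P)^\ast\bigr)^2\prod_ic_1\bigl((P/q_i)^\ast\bigr)\Bigr)\,\Delta_Y^{sm}=-\Delta_Y^{sm}.\qedhere\]
\end{proof}

\subsection{The cycle $\alpha_Y$}

\begin{proposition}\label{alpha}
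Let $Y$ be of type $(n,r)$.
\begin{enumerate}
\item[(i)] If $Y$ is of one of the kinds \textup{(a), (b), (c)} of the introduction, then $\alpha_Y=0$.
\item[(ii)] If $n$ is odd and $r\in\{3,4\}$, then $\alpha_Y$ acts as zero on $A^\ast(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (ii), we will show that $\alpha_Y=\sum u_j\times u_j'$ with $u_j,u'_j\in A^\ast(Y)$. This suffices: we may replace $u_j$ by $\tau_\ast u_j$, which is homologically trivial because $n$ is odd. This property and the vanishing of $\alpha_Y$ are both preserved by specialization. So we may assume that $\Lambda$ is very general, or very general among the split systems for a given partition of the variables.

Take $m=2$ and $B=\PP(\Lambda)$, with $q_1=q_2=q$ the inclusion. Let $H$ be the hyperplane class of $B$, and let $\delta\in A_\ast(\cQ_B)$ be the class of the locus $x_1=x_2$. The excess bundle on this locus is $(\Lambda/q)^\ast(2)$, with top Chern class $\sum_j(-H)^j(2h)^{r-1-j}$. Therefore
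\[ \Phi(H\delta)=(-1)^r\,2\,\Delta_Y\cdot h_1 .\]
Let $D_c\subset B$ be the locus of corank $\ge c$. In the space of all quadratic forms, this locus has codimension $\binom{c+1}2$. We use \eqref{loc} and Lemma \ref{odd} to shrink the support of $H\delta\in\bar A(B)$.

Suppose $N$ is even. Since $H$ is proportional to $[D_1]$, the class $H\delta$ comes from $\bar A(D_1)$, and hence from $\bar A(D_2)$. The set $D_2$ is empty for $r\le3$ and finite for $r=4$.

Suppose $N$ is odd. Then $\delta$ itself comes from $\bar A(D_1)$, so $H\delta$ comes from a general hyperplane section of $D_1$. This section is empty for $r=2$ and finite for $r=3$.

Suppose $N$ is odd and $\Lambda$ is split. Then $D_1=D'\cup D''$ is the union of the two discriminants, and $\delta=\delta'+\delta''$ in $\bar A(B)$ accordingly. Since $H$ is proportional to both $[D']$ and $[D'']$, the class $H\delta$ comes from $D'\cap D''$, and hence from $D'\cap D''\cap D_3$. This set has codimension $4$, so it is empty for $r\le4$.

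The cases with empty support give (i). The cases with finite support give (ii), because a quadric $Q$ has a cell decomposition, so that $A_\ast(Q\times Q)$ is spanned by exterior products.
\end{proof}

\section{Degenerations}

\subsection{Blocks}

\begin{definition}\label{block}
A \emph{block} consists of the following data:
\begin{itemize}
\item an integral complete intersection $S\subset\PP(W)$ of $s$ quadrics;
\item quadratic forms $f_1,f_2,f_3$ with $f_1+f_2+f_3=0$ on $S$;
\item smooth varieties $T_1,T_2,T_3$, whose product $T$ has positive dimension;
\item identities $f_i=\ell_i\cdot m_i:=\sum_{a=1}^{\nu_i}\ell_{ia}m_{ia}$ on $S\times T_i$, where $\ell_{ia},m_{ia}\in W^\ast\otimes\OO(T_i)$.
\end{itemize}
With $d:=\dim(S\times T)$, we require:
\begin{enumerate}
\item[(B1)] for each $i$, the forms $\ell_i,m_i$ have no common zero on $S\times T_i$;
\item[(B2)] $\nu_1+\nu_2+\nu_3=d+1$;
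\item[(B3)] the scheme $Z:=\{m_1=m_2=m_3=0\}$ is finite, reduced, and contained in the smooth locus of $S\times T$.
\end{enumerate}
The \emph{size} of the block is $(\dim S+1,s)$. Its \emph{class} $\gamma\in A_0(T)$ is the push-forward of $[Z]$.
\end{definition}

\begin{proposition}\label{join}
Consider $k\ge1$ blocks, with sizes $(n_b,s_b)$ and classes $\gamma^b\in A_0(T^b)$, for $1\le b\le k$. Put $n=\sum n_b$ and $r=2+\sum s_b$. If $\beta_Y=0$ for the very general $Y$ of type $(n,r)$, then
\[ \gamma^1\times\dots\times\gamma^k=0\quad\hbox{in }A_0(T^1\times\dots\times T^k).\]
\end{proposition}

\begin{proof}
Put $T_i=\prod_bT_i^b$, $T=T_1\times T_2\times T_3$ and $\nu_i=\sum_b\nu_i^b$. Let $\ell_i$ and $m_i$ be the concatenations of the $\ell_i^b$ and of the $m_i^b$. By (B2), we have $\sum\nu_i=n+\dim T$.

Take $V=\bigoplus W^b\oplus\C^3$, with coordinates $z_1,z_2,z_3$ on the last summand. Let $J\subset\PP(V)$ be the join of $S^1,\dots,S^k$ and $\PP^2$. Let $Y_0\subset J$ be defined by
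\[ F_i:=\sum_bf_i^b+z_{i+1}^2-z_{i+2}^2=0\qquad(i=1,2,3).\]
The $F_i$ add up to zero on $J$, and for fixed values of the other variables they cut out a curve in $\C^3$. So $Y_0$ is an $n$-dimensional complete intersection of $r$ quadrics. By Lemma \ref{spec}, its small diagonal is negligible.

\smallskip\noindent\emph{Step 1: a vanishing in $A_0(T)$.}
On $J\times T_i$ we have $F_i=\hat\ell_i\cdot\hat m_i$, where
\[ \hat\ell_i=(\ell_i,\,z_{i+1}+z_{i+2}),\qquad \hat m_i=(m_i,\,z_{i+1}-z_{i+2}).\]
By (B1), these forms vanish simultaneously only at the point where $z_i$ is the sole non-zero coordinate, and this point is not on $Y_0$. So they define a morphism from $Y_0\times T_i$ to the smooth quadric $\{\hat\ell\cdot\hat m=0\}$ of dimension $2\nu_i$. Let $\xi_i$ be the pull-back of the class of the linear space $\{\hat\ell=0\}$, as an operational Chow class.

The class $\sigma_i:=2\xi_i-h^{\nu_i}$ is the pull-back of the difference of the two rulings. It is therefore odd under a sign change of $z_{i+1}$ or of $z_{i+2}$, and even under a sign change of $z_i$. In particular, $\sigma_ih^a\cap[Y_0\times T_i]$ has zero push-forward to $T_i$. Letting $\sigma_i$ act through the $i$-th factor, we see that the map
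\[ A_n(Y_0^3)\to A_0(T),\qquad w\mapsto (p_T)_\ast\bigl(\sigma_1\sigma_2\sigma_3\cap(w\times[T])\bigr)\]
kills negligible classes. Applied to the small diagonal, it gives $(p_T)_\ast(\sigma_1\sigma_2\sigma_3\cap[Y_0\times T])=0$.

Now expand $8\xi_1\xi_2\xi_3=\prod(\sigma_i+h^{\nu_i})$ on $Y_0\times T$. A term containing one or two of the $\sigma_i$ is odd under some sign change. The term $h^{n+\dim T}$ is zero. Hence
\begin{equation}\label{zero} (p_T)_\ast\bigl(\xi_1\xi_2\xi_3\cap[Y_0\times T]\bigr)=0.\end{equation}
We will show that the left-hand side equals $\pm2^{k-1}\gamma^1\times\dots\times\gamma^k$.

\smallskip\noindent\emph{Step 2: removing the variables $z_i$.}
Let $I\subset J\times T$ be the zero locus of $\hat\ell=(\hat\ell_1,\hat\ell_2,\hat\ell_3)$. On $I$ we have $z_1=z_2=z_3=0$, and each $m_i$ is nowhere zero by (B1). So near $I$ there are vector bundles
\begin{gather*}
K_i=\ker\bigl(\hat m_i\colon\OO(1)^{\nu_i+1}\to\OO(2)\bigr),\\
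K=\ker\Bigl(\sum\hat m_i\colon\bigoplus_i\OO(1)^{\nu_i+1}\to\OO(2)\Bigr),\qquad
K'=\ker\Bigl(\sum m_i\colon\bigoplus_i\OO(1)^{\nu_i}\to\OO(2)\Bigr).
\end{gather*}
On the quadric $\{\hat\ell\cdot\hat m=0\}$, the linear space $\{\hat\ell=0\}$ is cut out by a regular section of $\ker\hat m$. Thus $\xi_i$ is given by $e(K_i,\hat\ell_i)$. There are exact sequences
\[ 0\to\bigoplus K_i\to K\to\OO(2)^2\to0,\qquad 0\to K'\to K\to\OO(1)^3\to0.\]
The section $\hat\ell$ of $K$ maps to $(F_1,F_2)$ in the first sequence, and to the three forms $z_{i+1}+z_{i+2}$ in the second. Applying \eqref{euler} to both, we find
\begin{equation}\label{red} \xi_1\xi_2\xi_3\cap[Y_0\times T]=e(K,\hat\ell)\cap[J\times T]=e(K',\ell)\cap[J'\times T].\end{equation}
Here $J'$ is the join of $S^1,\dots,S^k$, and $\ell=(\ell_1,\ell_2,\ell_3)$.

\smallskip\noindent\emph{Step 3: blowing up.}
We blow up the zeros of the forms $m$, as in the construction of cosection-localized classes \cite{KL}. Let $X_b$ be the blow-up of $S^b\times T^b$ in $Z^b$. It has dimension $d_b$. Write $E_b$ for the exceptional divisor and $L_b$ for the pull-back of $\OO_{S^b}(1)$. The projective bundle $\tilde J=\PP(\bigoplus L_b^{-1})$ over $\prod X_b$ maps properly and birationally onto $J'\times T$, so we may compute \eqref{red} on $\tilde J$.

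The $d_b+1$ forms $m^b_{ia}$ generate $L_b(-E_b)$. They define on $\tilde J$ a bundle of rank $d_b$,
\[ M_b=\ker\bigl(\OO(1)^{d_b+1}\to L_b(-E_b)\otimes\OO(1)\bigr).\]
The forms $\ell^b_{ia}$ give a section of $M_b$, because $\sum_if_i^b=0$ on $S^b$. Near the preimage of $I$, the sum $\bigoplus M_b$ is a subbundle of $K'$ of corank $k-1$. By the excess formula, the left-hand side of \eqref{zero} is the push-forward of
\begin{equation}\label{chern} c_{k-1}\Bigl(\bigoplus_bL_b(-E_b)\otimes\OO(1)-\OO(2)\Bigr)\prod_bc_{d_b}(M_b)\cap[\tilde J].\end{equation}

The push-forward of \eqref{chern} to $\prod X_b$ is a polynomial of degree $\sum d_b$ in the $L_b$ and $E_b$. On $X_b$ we have $L_bE_b=0$ because $Z^b$ is finite, and $L_b^{d_b}=0$ because $d_b>\dim S^b$. So only the monomial $\prod E_b^{d_b}$ survives. Its coefficient is the coefficient of $h^{k-1}\prod E_b^{d_b}$ in the expression obtained from \eqref{chern} by setting $L_b=0$, namely
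\[ \frac{\prod_b(h-E_b)-\prod_b(-h-E_b)}{2h}\ \prod_b\Bigl(\sum_{j=0}^{d_b}h^jE_b^{d_b-j}\Bigr).\]
The coefficient of $E^d$ is $0$ in $(h-E)\sum h^jE^{d-j}$, and it is $-2h$ in $(-h-E)\sum h^jE^{d-j}$. So the coefficient we want is $(-2)^{k-1}$. Finally, $E_b^{d_b}$ pushes forward to $\pm\gamma^b$ by (B3).
\end{proof}

\subsection{Half-blocks}

\begin{definition}
A \emph{half-block} is defined like a block, with the following changes. The identities are
\[ f_1=\ell_1\cdot m_1+\lambda_1^2,\qquad f_2=\ell_2\cdot m_2-\lambda_2^2,\qquad f_3=\ell_3\cdot m_3,\]
with $\lambda_i\in W^\ast\otimes\OO(T_i)$. In (B1) we include $\lambda_i$ among the forms. In (B2) we ask that $\sum\nu_i=d$. In (B3) we also ask that $\lambda_1$ is nowhere zero on $Z$. Then $\epsilon:=\lambda_2/\lambda_1$ takes the values $\pm1$ on $Z$. The \emph{class} $\gamma\in A_0(T)$ is the push-forward of $\sum_{z\in Z}\epsilon(z)[z]$.
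\end{definition}

\begin{lemma}\label{half}
Two half-blocks with classes $\gamma,\gamma'$ give a block with parameter spaces $T_i\times T_i'$ and class $\frac12\gamma\times\gamma'$. Its size is the sum of their sizes.
\end{lemma}

\begin{proof}
Take the join of $S$ and $S'$, with the forms $f_i-f_i'$. For $i=1,2$, factor $\lambda_i^2-\lambda_i'^2$, and add $\lambda_i-\lambda_i'$ to the list $m_i,m_i'$. Conditions (B1) and (B2) are immediate.

Let $(v:v')$ be a point of the join underlying a point of the new zero scheme. If $v\ne0$, then $\lambda_1(v)\neq0$, and so $v'\ne0$. The converse holds by symmetry. Near such a point, the join is a $\C^\ast$-bundle over $S\times S'$. The forms $m_i,m'_i$ cut out the fibres over $Z\times Z'$. On the fibre over $(z,z')$, the equation $\lambda_1=\lambda_1'$ cuts out one reduced point. The equation $\lambda_2=\lambda_2'$ holds there exactly when $\epsilon(z)=\epsilon'(z')$.

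This proves (B3), and shows that the class is the push-forward of $\frac12\sum(1+\epsilon(z)\epsilon'(z'))[z]\times[z']$. The unsigned sum contributes nothing, since $[Z]=h^d\cap[S\times T]=0$.
\end{proof}

\subsection{Three families}

Let $T$ be a smooth variety. Consider a family of zero-cycles $\sum_ja_j[p_j(t)]$, where $a_j\in\QQ$ and the $p_j\colon B\to T$ are morphisms from a smooth variety. We call the family \emph{visible} if $\sum a_jp_j^\ast\omega\ne0$ for some holomorphic form $\omega$ of top degree on a smooth compactification $\bar T$. An exterior product of visible families, with independent parameters, is visible.

\emph{Some member of a visible family is non-zero in $A_0(T)$.} Indeed, otherwise every member would be rationally equivalent on $\bar T$ to a cycle supported on $\bar T\setminus T$. This set has dimension less than $\dim T$, so Mumford's theorem, in the form of \cite[Proposition 10.24]{V1}, would give $\sum a_jp_j^\ast\omega=0$.

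A \emph{visible family of blocks} (or of half-blocks) will mean a family in which the varieties $T_i$ are fixed, and whose classes are represented by a visible family of zero-cycles.

We will use the following \emph{secant factorization}. Let $S\subset\PP^3$ be an integral quadric, let $C=S\cap\{f=0\}$ be a smooth quadric section, and fix $o\in C$. Let $c\in C\setminus\{o\}$ be such that the line $\overline{oc}$ is not in $S$, and let $m$ be a pair of equations for this line. On the line, $f$ is proportional to the equation of $S$. Hence $f=\ell\cdot m$ on $S$, with two terms. The forms $\ell,m$ have no common zero on $S$, since that would be a singular point of $C$. They can be chosen regular in $c$ on an open neighbourhood $C^\circ$ of any given finite set of such points $c$. The scheme $\{m=0\}\subset S\times C^\circ$ is then the disjoint union of the sections $x=o$ and $x=c$. The same applies when $f$ depends on a parameter.

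\begin{lemma}\label{A}
There is a visible family of blocks of size $(3,1)$.
\end{lemma}

\begin{proof}
Let $S\subset\PP^3$ be the cone $x_1^2+x_2^2+x_3^2=0$. Let $f_1,f_2,f_3$ be general diagonal forms in $x_1,\dots,x_4$ with sum zero. They cut out smooth elliptic curves $C_i\subset S$. These meet transversally in eight points, which have non-zero coordinates and differ by sign changes. Choose secant factorizations, with general $o_i\in C_i$, over open sets $T_i\subset C_i$ containing the eight points.

Let $\Gamma\subset GL_4$ be the stabilizer of $S$, and put
\[ B=\Bigl\{(g_1,g_2,g_3)\in\Gamma^3\ \Big|\ \sum f_i\circ g_i=0\hbox{ on }S\Bigr\}.\]
At the identity, the differential of the equation is $(\theta_i)\mapsto\sum\theta_if_i\in H^0(S,\OO(2))$. The Lie algebra of $\Gamma$ contains the rotations in $x_1,x_2,x_3$, the fields $x_a\partial_4$ and the Euler field. So the image contains $f_1$, $f_2$, $x_4^2$ and all $x_ax_b$ with $a\neq b$. The differential is thus surjective, and $B$ is smooth at the identity.

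For $g\in B$ near the identity, composing the $i$-th factorization with $g_i$ gives a block. Here $\sum\nu_i=6$ and $d=5$. Its class is
\[ \gamma=\sum_p\,[(g_1p,\,g_2p,\,g_3p)],\]
where $p$ runs over the eight common zeros of the $f_i\circ g_i$ on $S$. These points are given by morphisms on an \'etale neighbourhood of the identity.

In the chart $x_4=1$, the holomorphic form on $C_i$ is $\omega_i=df_{i+1}/(x_1x_2x_3)$, by adjunction. Along a tangent vector $(\theta_i)$ to $B$ at the identity, the point $g_ip$ has velocity $\dot p+\theta_i(p)$, and this velocity annihilates $f_i$. Hence
\[ \omega_i\bigl(\dot p+\theta_i(p)\bigr)=\frac{(\theta_i-\theta_{i+1})f_{i+1}}{x_1x_2x_3}\,(p).\]
Consider the vector fields
\[ \vartheta_2=x_2\partial_1-x_1\partial_2,\qquad \vartheta_3=x_3\partial_1-x_1\partial_3,\qquad\vartheta_4=x_1\partial_4.\]
We have $\vartheta_bf_i=a_{bi}\,x_1x_b$, where the $(a_{b1},a_{b2},a_{b3})$ are three general triples with sum zero. Choose numbers $t_{bi}$ with $t_{bi}-t_{b,i+1}=a_{b,i+2}$. Then $\sum_it_{bi}a_{bi}=0$, so $(t_{bi}\vartheta_b)_i$ is tangent to $B$ for $b=2,3,4$. On these three vectors, the pull-back of $\omega_1\wedge\omega_2\wedge\omega_3$ takes the value
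\[ \det\bigl(a_{b,i+1}\,a_{b,i+2}\bigr)_{b,i}\ \sum_p\frac1{(x_2x_3)^2(p)}.\]
The eight terms of the sum are equal. The rows of the matrix are three distinct points of the smooth conic $y_1y_2+y_2y_3+y_3y_1=0$, so the determinant is non-zero.
\end{proof}

\begin{lemma}\label{H1}
There is a visible family of half-blocks of size $(2,1)$.
\end{lemma}

\begin{proof}
Let $S\cong\PP^1$ be a conic. Linear and quadratic forms on $S$ are binary quadrics and binary quartics. Fix a quartic $\phi$ with distinct roots, and let $E\subset\PP(1,1,2)$ be the elliptic curve $w^2=\phi(v)$, with holomorphic form $\omega$. Fix a general point $o\in E$.

For $c$ in a suitable open set $E^\circ\subset E$, let $m$ be a binary quadric vanishing at the images of $o$ and $c$ in $\PP^1$. Let $\lambda$ be a binary quadric that agrees with $w$ at $o$ and $c$. Then $\phi=\ell m+\lambda^2$, and $m,\lambda$ have no common zero. Take $T_1=T_2=E^\circ$, and let $T_3$ be a point.

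The parameters of the family are four general points $v_1,v_2,v_1',v_2'$ of the affine curve $\{\phi=1\}\subset\C^2$. Define $g\in GL_2$ by $gv_a=v_a'$, and put
\[ f_1=\phi,\qquad f_2=-\phi\circ g,\qquad f_3=\phi\circ g-\phi.\]
For a general element $g$ of $GL_2$, the quartic $\phi\circ g-\phi$ has four distinct roots, at which $\phi\ne0$. So a general $g$ arises from our parameters, and $f_3$ has distinct roots. Write $f_3=\ell_3m_3$, where $m_3$ vanishes at $v_1$ and $v_2$. For $f_1$ and $f_2$, use the above expression for $\phi$. This is a half-block, with $\sum\nu_i=3=d$ and
\[ \gamma=\sum_{a=1}^2\bigl([(v_a:1)]-[(v_a:-1)]\bigr)\times\bigl([(v_a':1)]-[(v_a':-1)]\bigr).\]
The form $\omega$ is odd in $w$. So the holomorphic two-form on $E\times E$ pulls back to $4\sum_a\omega(v_a)\wedge\omega(v_a')$. This is non-zero, because the four parameters are independent.
\end{proof}

\begin{lemma}\label{H2}
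There is a visible family of half-blocks of size $(3,2)$.
\end{lemma}

\begin{proof}
Let $Q\subset\PP^3$ be a smooth quadric, with stabilizer $\Gamma\subset GL_4$ of dimension $7$. Choose general quadratic forms $f,f'$ and general linear forms $\ell^0,m^0$, and put $\psi=f'-f-\ell^0m^0$. Consider the curves $E=\{\psi=0\}$ and $E_t=\{f=t^2f'\}$ on $Q$. Let $\omega$ and $\omega_t$ be their holomorphic forms, given by adjunction. Let $S\subset\PP^4$ be the double cover $x_0^2=f'$ of $Q$.

The parameter space is
\[ B=\bigl\{(y,[m],g)\in\C^\ast\times\check\PP^3\times\Gamma\ \big|\ f-y^2f'+\psi\circ g=0\ \hbox{on the conic } Q\cap\{m=0\}\bigr\}.\]
We work in a small neighbourhood of the point $(1,[m^0],1)$. Since $B$ is defined by five equations, its components have dimension at least $6$. For a point of $B$, write $f-y^2f'+\psi\circ g=-\ell m$ on $Q$. Let $p_1,\dots,p_4$ be the points of $E_y\cap\{m=0\}$, so that $gp_a\in E$.

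On $S$, the following three forms have sum zero:
\[ f_1=f=(f-t^2f')+(tx_0)^2,\qquad f_2=\ell m-(yx_0)^2,\qquad f_3=\psi\circ g.\]
Let $T_1$ be an open subset of the surface $\{(t,c)\mid c\in E_t\}$. Over it, use the secant factorization of $f-t^2f'$, with $o$ a common zero of $f$ and $f'$ on $Q$. Let $T_2$ be a point. Let $T_3$ be an open subset of $E$, and use a secant factorization of $\psi$ with general base point, composed with $g$. We choose $T_1$ and $T_3$ to contain the points $(\pm1,p_a)$ and $p_a$ belonging to $(1,[m^0],1)$.

We have $\sum\nu_i=2+1+2=d$. Condition (B1) holds for $i=2$ because $\ell^0,m^0,f'$ have no common zero on $Q$. The maps $S\to Q$ and $T_1\to Q$ are \'etale over the $p_a$. So $Z$ consists of sixteen reduced points: we choose $p_a$, a point of $S$ above it, and $t=\pm y$. There $tx_0\neq0$ and $\epsilon=y/t$. We obtain a half-block with class
\[ \gamma=2\sum_{a=1}^4\bigl([(y,p_a)]-[(-y,p_a)]\bigr)\times[gp_a].\]
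The surface $T_1$ is birational to the nodal K3 surface $w^2=ff'$ over $Q$, whose holomorphic two-form is $dt\wedge\omega_t$. The pull-back of $dt\wedge\omega_t\wedge\omega$ under $\gamma$ is a non-zero multiple of $dy\wedge\eta$, where
\[ \eta=\sum_{a=1}^4\omega_y(p_a)\wedge\omega(gp_a).\]

To see that $dy\wedge\eta\ne0$, fix $y$ and consider the map
\[ B_y\to\check\PP^3\times\check\PP^3,\qquad([m],g)\mapsto([m],[m\circ g^{-1}]).\]
The element $g$ carries the first conic, with its four points on $E_y$, to the second conic, with its four points on $E$. Given the two planes, this leaves finitely many choices for $g$ up to a scalar, and the equation of $B$ fixes the scalar up to sign. So the map has finite fibres. It is not dominant, because the cross-ratio of a plane section of $E$ is not constant. Thus $\dim B_y\le5$. On a component of $B$, the function $y$ is therefore non-constant, with fibres of dimension $5$.

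Let $u_a$ and $u'_a$ be the abelian integrals at the four points of a plane section of $E_y$ and of $E$. By Abel's theorem, $\sum du_a=\sum du_a'=0$, and $u_1,u_2,u_3,u_1',u_2',u_3'$ are local coordinates on $\check\PP^3\times\check\PP^3$. So $\sum_{a=1}^4du_a\wedge du'_a$ is a symplectic form, and it cannot vanish on a subvariety of dimension $5$. Its pull-back to $B_y$ is $\eta$. Hence the family is visible over an \'etale open of the smooth locus of a reduced component of $B$.
\end{proof}

\subsection{Curves and surfaces}

\begin{lemma}\label{small}
There are varieties $Y$ of type $(1,3)$ and of type $(2,4)$ with $\beta_Y\ne0$. In the second case, one can arrange that $A^1(Y)\cdot A^1(Y)\ne\QQ h^2$.
\end{lemma}

\begin{proof}
A very general $Y$ of type $(1,3)$ is a very general curve of genus $5$. Modulo algebraic equivalence, $\beta_Y$ is the modified diagonal of \cite{GS}. It is non-zero by Ceresa's theorem \cite{Ce} (see also \cite{BV}).

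For type $(2,4)$, let $q,q'$ be very general quadratic forms in $x_0,\dots,x_5$, and put
\[ Y=\{q=q'=0,\ \ z^2=x_0^2+x_1x_2=x_3^2+x_4x_5\}\subset\PP^6.\]
The last two equations define a fourfold with one-dimensional singular locus, so $Y$ is smooth. Forgetting $z$ maps $Y$ to the K3 surface $S=\{q=q'=q''=0\}$, where $q''=x_0^2+x_1x_2-x_3^2-x_4x_5$.

Consider the divisors $D_\pm=\{z=\pm x_0,\,x_1=0\}$ and $D'_\pm=\{z=\pm x_3,\,x_4=0\}$ on $Y$. The product $(D_+-D_-)(D_+'-D_-')$ pushes forward to
\[ 2\bigl([\Pi_+\cap S]-[\Pi_-\cap S]\bigr),\qquad\Pi_\pm=\{x_1=x_4=0,\ x_0=\pm x_3\}.\]
The planes $\Pi_\pm$ lie in opposite rulings of $q''$. The rulings of the quadrics containing $S$ are parametrized by a K3 double plane $S'$. The correspondence $\Pi\mapsto\Pi\cap S$ induces an isomorphism $H^{2,0}(S)\cong H^{2,0}(S')$ \cite{Mu}, \cite{OG}, and the covering involution acts on $H^{2,0}(S')$ as $-1$. By Mumford's theorem, the two rulings of a very general quadric of the net give different classes in $A_0(S)$. Up to projective equivalence, the pair $(S,q'')$ is very general. So our product is a non-zero class of degree zero.

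Both factors have degree zero, so they lie in $\tau_\ast A^1(Y)$. If $\beta_Y$ were zero, their product would be a multiple of $h^2$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $n,r\ge1$, and $\rho(n)=n+1-2\lfloor n/3\rfloor$.
\begin{enumerate}
\item[(i)] If $r\le\rho(n)$, the small diagonal of every $Y$ of type $(n,r)$ decomposes.
\item[(ii)] If $r>\rho(n)$, the small diagonal of the very general $Y$ of type $(n,r)$ does not decompose.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n=3k+j$ with $0\le j\le2$, so that $\rho(n)=k+j+1\ge2$. The locus where $\beta_Y=0$ is a countable union of closed subsets of the parameter space. By Lemmas \ref{crit} and \ref{spec}, it thus suffices to prove (i) for $r=\rho(n)$, and to show that $\beta_Y$ does not always vanish for $r=\rho(n)+1$.

For $r=\rho(n)$, the number $N=4k+2j+2$ is even, and $N-(4r-8)=6-2j>0$. So Proposition \ref{van} applies.

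Now let $r=k+j+2$. If $k=0$, we use Lemma \ref{small}. Suppose $k\ge1$. There are visible families of blocks of sizes
\[ (3,1),\qquad(4,2)=(2,1)+(2,1),\qquad(5,3)=(2,1)+(3,2),\]
by Lemmas \ref{half}, \ref{A}, \ref{H1} and \ref{H2}. Take $k-1$ families of size $(3,1)$ and one of size $(3+j,1+j)$. The sizes add up to $(n,r-2)$. The exterior product of the classes is a visible family, so it is non-zero for some value of the parameters. Proposition \ref{join} now shows that $\beta_Y$ cannot vanish for all $Y$ of type $(n,r)$.
\end{proof}

\section{Consequences}

\subsection{MCK decompositions}

\begin{corollary}\label{mck}
Let $Y$ be of type $(n,r)$ with $r\le\rho(n)$. The standard Chow--K\"unneth decomposition of $Y$ is multiplicative if and only if $\alpha_Y=0$. This is the case when $Y$ is obtained from a variety of one of the kinds \textup{(a), (b), (c)} of the introduction by a (possibly empty) tower of double covers branched along smooth quadric sections.
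\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} and Lemma \ref{crit}. For the second, by Proposition \ref{alpha}(i) it suffices to consider one double cover $\pi\colon Y\to X$, and to show that $\alpha_X=0$ implies $\alpha_Y=0$. Let $\iota$ be the covering involution. The ramification divisor is a hyperplane section of $Y$, and $\iota$ fixes it pointwise. As in \cite[Section 2]{X2}, it follows that
\[ (\pi\times\pi)^\ast(\Delta_X\cdot h_1)=(\Delta_Y+\Gamma_\iota)\cdot h_1=2\,\Delta_Y\cdot h_1.\]
Pull-back preserves negligible classes, so $\alpha_Y=0$.
\end{proof}

\begin{remark}
The restrictions on the dimension for split intersections are needed. The variety $Y_0$ of Proposition \ref{join} is split, with $x'=(z_1)$. The specialization in Lemma \ref{spec}(i) can therefore be carried out among split intersections. The surface of Lemma \ref{small} is split as well. So there are split varieties of types $(3,3)$, $(2,4)$, $(4,4)$ and $(6,4)$ for which $\alpha_Y=0$ and $\beta_Y\neq0$. Their standard decomposition is not multiplicative.
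\end{remark}

\subsection{The Chow ring}

\begin{corollary}\label{ring}
Let $Y$ be of type $(n,r)$, and let $i,j>0$.
\begin{enumerate}
\item[(i)] If $r\le\rho(n)$, then $A^i(Y)\cdot A^j(Y)\subset h\cdot A^{i+j-1}(Y)$.
\item[(ii)] If $r=3$, or if $r=4$ and $n$ is odd, then $A^i(Y)\cdot A^j(Y)=\QQ\,h^{i+j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $A^i(Y)=\QQ h^i\oplus\tau_\ast A^i(Y)$. When $\beta_Y=0$, a product of two classes in the image of $\tau_\ast$ is a multiple of a power of $h$. This gives (i).

In case (ii), Proposition \ref{alpha} shows that $h$ annihilates the image of $\tau_\ast$. Moreover $r\le\rho(n)$, unless $n\in\{1,3\}$. For $n=1$ there is nothing to prove. For $n=3$, a non-zero product has a divisor as one of its factors, and $A^1(Y)=\QQ h$.
\end{proof}

\begin{remark}
The new case of (ii) is that of four quadrics in odd dimension $n\ge5$. For $r=3$ and $n$ even, the statement is in \cite{L3}. For $r=3$ and $n$ odd, it also follows from the description of the Chow groups in \cite{Ot}. For general threefolds of type $(3,4)$, it is due to Fu \cite{Fu}.
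\end{remark}

\end{document}
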